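\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\d{\partial}
\def\om{\omega}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\Winc}{\cW^0_{\rm inc}}
\newcommand{\Wapp}{\cW_{\rm app}}
\newcommand{\WSH}{\cW^1_{II}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\title{Near-critical reflection of internal waves\\ at the amplitude of Dauxois and Young}
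\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An internal wave packet that meets a slope at the critical angle is absorbed in a thin boundary layer, where the nonlinearity turns part of it into a second harmonic. With viscosity of order $\eps^6$, this takes a time $\eps^{-2}$. Dauxois and Young described the process formally for a nonlinearity of strength $\delta\sim\eps$. The justification by Bianchini, Dalibard and Saint-Raymond requires $\delta\lesssim\eps^2$, and its error bound grows exponentially on times of order one. We prove that, for every slope and up to $\delta\sim\eps$, the Boussinesq equations have a solution which follows the formal description during the whole reflection, with an error $O(\delta^2+\delta\eps^2)$. This solution stays $O(\delta)$ close to the linear one for all times. The range includes flows whose density field overturns. The proof uses analyticity in time in the frame that moves with the phase of the wave.
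\end{abstract}

\section{Main results}

In a stably stratified fluid, the frequency of a wave fixes the inclination of its rays. We study a wave that meets a wall of this same inclination, in the setting of \cite{BDS}. The wall makes an angle $\gamma\in(0,\pi/2)$ with the horizontal, $x$ is the coordinate along it and $y>0$ the distance to it. The unknown $\cW=(u,w,b)$ consists of the velocity and the buoyancy perturbation. It solves the {\bf Boussinesq equations} in $\R^2_+$,
\begin{gather}
\cL(\cW,p)+\delta\,Q(\cW,\cW)=0,\label{bous}\\
\d_xu+\d_yw=0,\qquad u_{|y=0}=w_{|y=0}=\d_yb_{|y=0}=0,\label{adm}
\end{gather}
where $Q(\cW,\cW')=(u\d_x+w\d_y)\cW'$ and
\[
\cL(\cW,p)=\begin{pmatrix}
\d_tu-b\sin\gamma+\d_xp-\nu\Delta u\\
\d_tw-b\cos\gamma+\d_yp-\nu\Delta w\\
\d_tb+u\sin\gamma+w\cos\gamma-\kappa\Delta b
\end{pmatrix},\qquad \nu=\nu_0\eps^6,\quad\kappa=\kappa_0\eps^6 .
\]
We call \emph{admissible} a field satisfying \eqref{adm}. The Cauchy problem has a unique global weak solution of finite energy, and its $L^2$ norm does not increase \cite[Proposition 1.1]{BDS}.

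\subsection{Physical predictions}

An inviscid plane wave $e^{i(kx+my-\om t)}$ obeys the dispersion relation
\begin{equation}\label{disp}
\om^2(k^2+m^2)=(k\cos\gamma-m\sin\gamma)^2 .
\end{equation}
As $\om$ tends to the critical frequency $\om_0=\sin\gamma$, the root $m$ of the reflected wave goes to infinity, and so does its amplitude \cite{Ph}.

Dauxois and Young \cite{DY} resolved this singularity by a matched expansion. The reflected wave is replaced by a {\bf boundary layer} of width $\eps^2$. It is larger than the incident wave by a factor $\eps^{-2}$ and evolves on the time scale $\eps^{-2}$. Its self-interaction produces a {\bf second harmonic}, which radiates if $\gamma<\pi/6$ and is evanescent if $\gamma>\pi/6$.

The incident wave of \cite{DY} has steepness $\eps^3$, which in the normalization of \eqref{bous} means $\delta\sim\eps$. At this amplitude, cubic interactions act on the time scale of the reflection, but their resonant part cancels by a Jacobi identity. The shear in the layer has size $\delta\eps^{-2}$. The stratification is therefore overturned when $\delta\gg\eps^2$, and instabilities are expected \cite[Section 4.2]{DY}.

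\subsection{Mathematical description}

Bianchini, Dalibard and Saint-Raymond \cite{BDS} gave the first proof in this direction. They worked with wave packets of finite energy and found a second layer, of width $\eps^3$, that lifts the condition on $b$. They built an approximate solution with remainder $O(\delta\eps^2+\delta^2+\eps^6)$, which is $O(\delta\eps^2)$ for $\eps^4\lesssim\delta\lesssim\eps^2$, and obtained
\begin{equation}\label{old}
\|(\cW-\Wapp)(t)\|_{L^2}\lesssim\delta\eps^2\exp\big(C(\delta\eps^{-2}+1)t\big).
\end{equation}
The second harmonic has size $\delta$, so \eqref{old} detects it for times $O(|\log\eps|)$. A variant at the end of \cite{BDS} reaches times $\eps^2/\delta$. Bianchini and Orr\`u \cite{BO} extended the linear analysis to other sizes of $\nu$ and $\kappa$. Bianchini and Paul \cite{BP} treated localized beams and improved the accuracy of the expansion, again on a limited time scale. Instabilities of plane internal waves are proved in \cite{BMP,BFM}. To our knowledge, no earlier result reaches the amplitude $\delta\sim\eps$, or resolves the second harmonic on the time scale $\eps^{-2}$.

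There are three obstacles.
\begin{itemize}
\item[(i)] {\bf The expansion has to go beyond first order.} It stops there in \cite{BDS}, in particular because the Jacobi identity does not apply to the $\eps^3$ layer. We observe that the $\eps^2$ layer is only $O(\eps)$ at the wall. The interactions involving the thinner layer then gain a factor $\eps^2$ and need no cancellation.
\item[(ii)] {\bf The energy estimate has growth rate $\delta\eps^{-2}$}, whereas we need $\eps^2$. Let $k_0$ be the tangential wave number of the packet, and consider an error that varies slowly in the frame moving at the phase speed $c_*=\om_0/k_0$. Its time frequency is then close to $c_*k$, so it can concentrate in the layer only for $k$ near $\pm k_0$. The main profile does not couple these two frequencies to each other. For bounded $k$, this lowers the rate to $O(\eps^2)$.
\item[(iii)] {\bf At high frequencies a tangential derivative is lost}, as in Prandtl's theory. The usual remedy is a shrinking radius of analyticity in $x$ \cite{SC,PZ}, and it works here only for $\delta\ll\eps^2$. We use analyticity with respect to
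\[
D=\d_t+c_*\d_x .
\]
The available radius is almost $\eps^{-2}$, because the profiles are nearly steady in the moving frame. Moreover, $D$ controls $\d_x$ at high frequencies, because internal waves satisfy $|\om|\le1$.
\end{itemize}
The mechanism in (iii) is akin to Neishtadt's delayed loss of stability in analytic slow-fast systems \cite{Nei}. It requires prepared data. We obtain them by switching off a force slowly, an idea related to optimal balance \cite{GMO}.

\subsection{Notation}

We fix $\gamma$, positive numbers $\nu_0,\kappa_0,k_0$, and $M\ge1$. Near $(k_0,\om_0)$, equation \eqref{disp} has one bounded root $m^-(k,\om)$. It equals $m_0=k_0\cot2\gamma$ at that point and satisfies $\d_\om m^-<0$. The {\bf incident packet} is the inviscid wave with stream function
\begin{equation}\label{inc}
\eps^2\int_{\R^2}\mathfrak a(K,\Omega)\,e^{i(kx+m^-(k,\om)y-\om t)}\,dK\,d\Omega+c.c.,\qquad (k,\om)=(k_0+\eps^2K,\ \om_0+\eps^2\Omega).
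\end{equation}
Here $\mathfrak a$ may depend on $\eps$, but stays in a fixed bounded subset of $C_0^\infty(\R^2)$. The packets of \cite{BDS} have this form. Multiplying $\mathfrak a$ by $e^{i\Omega T_0}$ delays the impact by a time $T_0\eps^{-2}$.

\begin{itemize}
\item We write $T=\eps^2t$, $X=\eps^2x$, $\theta=k_0x-\om_0t$, $T_+=\max(T,0)$ and $\la T\ra=(1+T^2)^{1/2}$.
\item A stream function $\psi$ gives the velocity $(\d_y\psi,-\d_x\psi)$. With $\{f,g\}=\d_xf\d_yg-\d_yf\d_xg$, we have $Q(\cW,\cW')=\{\cW',\psi\}$.
\item $\|\cdot\|$ is the $L^2$ norm on $\R^2_+$, or on $\R_+$ for functions of $y$ alone. A hat denotes the Fourier transform in $x$, normalized so that products become convolutions.
\item $\vartheta$ is a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\item Constants may depend on the fixed data, but not on $\eps$, $\delta$ or $t$.
\end{itemize}

\subsection{The stability results}

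In Sections \ref{sec:lin} and \ref{sec:nl} we construct an admissible field
\[
\Wapp=\cW^0+\delta\cW^1+\delta^2\cW^2+\delta^3\cW^3 .
\]
The $\cW^i$ do not depend on $\delta$, and they are bounded in $L^2\cap L^\infty$ uniformly in $t$ and $\eps$. The linear solution $\cW^0$ is the sum of the incident packet, corrected for viscous attenuation, and of two boundary layers. The field $\cW^1$ is the sum of a second harmonic $\WSH$, of boundary layers, and of a mean flow of size $O(\eps^2)$. We set
\[
\eta=\delta^2+\delta\eps^2,\qquad t_*=\eps^{-2-1/200}.
\]
At time $t_*$ the reflection is over, in the sense that $\cW^0=O(\eps^\infty)$.

\begin{Thm}\label{thm:main}
Let $\eps$ be small enough and $\eps^M\le\delta\le M\eps$. There is a solution $\cW$ of \eqref{bous}--\eqref{adm} on $t\ge0$, with $\|(\cW-\Wapp)(0)\|\le C\eps^{1/50}\eta$, which has the following properties.
\begin{itemize}
\item[\rm(a)] For $0\le t\le t_*$,
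\[
\|(\cW-\cW^0-\delta\cW^1)(t)\|\le C\eta,\qquad \|(\cW-\cW^0-\delta\cW^1)(t)\|_{L^\infty}\le C\eps^{-1/8}\eta .
\]
\item[\rm(b)] For all $t\ge0$, $\ \|(\cW-\cW^0)(t)\|\le C\delta$.
\item[\rm(c)] If $\gamma\ne\pi/6$, there is a constant $\mathsf d\ge0$ such that, for all $t\ge0$,
\[
\big\|\cW(t)-\cW^0(t)-\delta e^{-\mathsf d\eps^6t}\cW^1(t)\big\|\le C\eta\,\Gamma(t).
\]
Here $\Gamma=1$ if $\gamma>\pi/6$, and $\Gamma(t)=\min(1+\eps^4t,\eps^{-2})^{C\delta^2/\eps^2}$ if $\gamma<\pi/6$.
\end{itemize}
\end{Thm}

For small amplitudes the data need no preparation.

\begin{Thm}\label{thm:small}
There is $c>0$ such that the following holds for small $\eps$ and $\eps^M\le\delta\le c\eps^2$. Let $V^{\rm in}$ be divergence free, with zero normal trace and $\|V^{\rm in}\|\le M\eps^2$. Assume that $\widehat{V^{\rm in}}$ is supported in $\{|k|\le M,\ \operatorname{dist}(k,k_0\mathbb Z)\le M\eps^2\}$. Then the solution with datum $\Wapp(0)+V^{\rm in}$ satisfies the $L^2$ estimates of {\rm(a)}, {\rm(b)} and {\rm(c)}, with $\Gamma=1$ and with $C\|V^{\rm in}\|$ added to the right-hand sides.
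\end{Thm}

\begin{Rmk}\leavevmode
\begin{itemize}
\item For $V^{\rm in}=0$, Theorem \ref{thm:small} is the estimate \eqref{old} without its exponential factor. Theorem \ref{thm:main} covers the scaling of \cite{DY}, since $M$ is arbitrary, and its error is smaller than the order $\delta$ of the second harmonic by the factor $\delta+\eps^2$. The lower bound on $\delta$ serves only to absorb errors $O(\eps^\infty)$.
\item Let $\mathfrak a\neq0$ be fixed and $\delta\eps^{-2}$ large. At suitable phases, $b^0$ drops by an amount of order one over a height $O(\eps^2)$. By the $L^\infty$ bound in (a), the total buoyancy $x\sin\gamma+y\cos\gamma+\delta b$ of the exact solution is then not increasing with height.
\item The factor $\Gamma$ is bounded for $t\lesssim\eps^{-4}$, and for all $t$ if $\delta\lesssim\eps|\log\eps|^{-1/2}$. We have not removed it in the remaining case, nor treated $\delta\gg\eps$.
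\item The datum in Theorem \ref{thm:main} contains a corrector that we choose. We do not claim the same conclusion for all nearby data, and we do not expect it when $\delta\gg\eps^2$.
\end{itemize}
\end{Rmk}

\section{Linear boundary layers and outgoing waves}\label{sec:lin}

\subsection{Classes of profiles}

A function on $\R\times\R^2_+$ is \emph{modulated} if it has the form $f=\sum_{|j|\le C}f_j(T,X,y)e^{ij\theta}$, where the Fourier transforms of the $f_j$ in $(T,X)$ are supported in a fixed ball. Its harmonic $j$ is $[f]_j=f_je^{ij\theta}$. Decay in time is measured by the weight
\[
\varpi(T)=\min(\la T\ra^2,\eps^{-1/2}),\qquad\text{which satisfies }\ \varpi(T)\le2\la T-T'\ra^2\varpi(T').
\]

\begin{Def}
A modulated function $f$, depending on $\eps$, belongs
\begin{itemize}
\item to $\cA^\alpha$ if it does not depend on $y$ and $\|\varpi f_j\|_{L^2_{T,X}}\lesssim\eps^\alpha$;
\item to $\cB^\alpha$ (layer, $\ell=\eps^2$) or to $\cS^\alpha$ (sublayer, $\ell=\eps^3$) if, for some $c>0$ and all $l\ge0$,
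\[\|\varpi(\ell\d_y)^lf_j(\cdot,\cdot,y)\|_{L^2_{T,X}}\le C_l\,\eps^\alpha e^{-cy/\ell};\]
\item to $\cO$ if $\|\d_y^lf(t)\|\le C_l$ and $\|\d_y^l\hat f(t)\|_{L^1_kL^\infty_y}\le C_l\eps^2$ for all $t\in\R$ and $l\ge0$.
\end{itemize}
A real admissible field $U$ is \emph{structured} if $U=U_B+U_S+U_O$, where the three terms are divergence free and belong to $\cB^0$, $\cS^0$ and $\cO$ respectively.
\end{Def}

The following rules are consequences of Bernstein's inequality. On the harmonic $j$, the operators $\d_x-ijk_0$ and $\d_t+ij\om_0$ gain a factor $\eps^2$. The norm $\|\varpi f_j\|_{L^2_{T,X}}$ controls $\sup_T\varpi\|f_j\|_{L^2_X\cap L^\infty_X}$. Hence exponents add in a product, the product lies in the thinner class, and a factor in $\cO$ counts as $\eps^2$. Powers of $y/\ell$ are harmless, and $\int_y^\infty$ gains a factor $\ell$. Finally,
\begin{equation}\label{L2size}
\|f(t)\|\lesssim\eps^\alpha/\varpi(T)\qquad\text{for }f\in\cB^\alpha+\cS^\alpha .
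\end{equation}

\subsection{The linear solution}

The construction is that of \cite[Section 2]{BDS}. We repeat it because we need the decay in time and the size of the trace of the $\eps^2$ layer.

\begin{Lem}\label{lem:W0}
There is a structured field $\cW^0=\cW^0_B+\cW^0_S+\Winc$, with harmonics $\pm1$ only, and a pressure $p^0$, with the following properties for every $l$.
\begin{itemize}
\item[\rm(a)] $\cW^0_S\in\cS^1$ and ${\Winc}_{|y=0}\in\cA^2$. With $Z=2[u^0_B]_1$,
\[u_B^0+ib^0_B-Z\in\cB^2,\qquad Z_{|y=0}\in\cA^1 .\]
These bounds, and $\cW^0_B\in\cB^0$, remain true if $\varpi$ is replaced by $(\la T\ra+\la X\ra)^l$.
\item[\rm(b)] $\|\Winc\|_{H^l}+\eps^{-2}\|\d_y^l\widehat{\Winc}\|_{L^1_kL^\infty_y}+\eps^{-4}\|Q(\Winc,\Winc)\|\le C_l\la T_+\ra^{-l}$.
\item[\rm(c)] $\|\cL(\cW^0,p^0)\|\le C_l\la(T+c\eps^{-2})_+\ra^{-l}$ for some $c>0$.
\end{itemize}
\end{Lem}

\begin{proof}
\step{Step 1: the roots.}
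Let $(k,\om)$ be as in \eqref{inc} and $q=\lambda^2-k^2$. The field
\begin{equation}\label{mode}
\Big(1,\ \frac{ik}\lambda,\ B_\lambda\Big)e^{i(kx-\om t)-\lambda y},\qquad B_\lambda=\frac{\om_0+ik\lambda^{-1}\cos\gamma}{i\om+\kappa q},
\end{equation}
solves the linear equations, for a suitable pressure, when
\[
\nu\kappa q^3+i\om(\nu+\kappa)q^2-(\om^2-\om_0^2)\lambda^2+2ik\om_0\lambda\cos\gamma+k^2(\om^2-\cos^2\gamma)=0 .
\]
At $\eps=0$ this equation has the simple root $-im_0$. The substitutions $\lambda=\Lambda\eps^{-2}$ and $\lambda=\Lambda\eps^{-3}$ give the respective limit equations
\[
(\nu_0+\kappa_0)\Lambda^3+2i\Omega\Lambda+2k_0\cos\gamma=0,\qquad \nu_0\kappa_0\Lambda^2+i\om_0(\nu_0+\kappa_0)=0 .
\]
The cubic has no purely imaginary root. A double root would satisfy $2i\Omega\Lambda=-3k_0\cos\gamma$ and would be purely imaginary, so all roots are simple. As for $\Omega=0$, two of them, $\Lambda_2$ and $\Lambda_3$, have positive real part. The quadratic has one such root, $\Lambda_5$. The implicit function theorem gives exact roots such that $\lambda_1$, $\eps^2\lambda_2$, $\eps^2\lambda_3$, $\eps^3\lambda_5$ are smooth in $(\eps,K,\Omega)$, with limits $-im_0,\Lambda_2,\Lambda_3,\Lambda_5$. We have $B_{\lambda_2},B_{\lambda_3}=-i+O(\eps^2)$ and $B_{\lambda_5}\to i\nu_0/\kappa_0$.

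\step{Step 2: the boundary conditions.}
Take the mode with stream function $\eps^2e^{i(kx-\om t)-\lambda_1y}$. Add the modes \eqref{mode} for $\lambda_2,\lambda_3,\lambda_5$, with coefficients $a_2,a_3,\eps a_5$. After rescaling, the three boundary conditions form a system with smooth coefficients, whose limit is
\[
a_2+a_3=0,\qquad \frac{a_2}{\Lambda_2}+\frac{a_3}{\Lambda_3}=1,\qquad \Lambda_2a_2+\Lambda_3a_3=\frac{\nu_0}{\kappa_0}\Lambda_5a_5 .
\]
It is invertible because $\Lambda_2\ne\Lambda_3$. So the $a_j$ are smooth and $a_2+a_3=O(\eps)$. We integrate against $\mathfrak a\,dK\,d\Omega$ and add the complex conjugate. The roots $\lambda_2,\lambda_3$ give $\cW^0_B$, and $\lambda_5$ gives $\cW^0_S$. In the contribution of $\lambda_1$, we multiply the stream function, the buoyancy and the pressure by $\vartheta(\eps^4y)$, and we call the result $\Winc$. All amplitudes are smooth and compactly supported in $(K,\Omega)$, which proves (a).

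\step{Step 3: the incident packet.}
Let $m_k$ and $m_\om<0$ be the derivatives of $m^-$ at $(k_0,\om_0)$. Then
\[\lambda_1=-im_0-i\eps^2(m_kK+m_\om\Omega)+O(\eps^4),\]
with a smooth remainder. Since $\eps^4y\le2$ on the support, this remainder can be included in the amplitude. Thus $\Winc$ and its stream function have the form $\eps^2F(T,X,\eps^2y)e^{i(\theta+m_0y)}+c.c.$, where $F$ and all its derivatives are
\[O\big(\la X+m_k\eps^2y\ra^{-l}\,\la T+|m_\om|\eps^2y\ra^{-l}\big).\]
This gives the first bound in (b). It also gives (c), because the error is supported in $y\ge\eps^{-4}$. The second bound in (b) follows by integrating by parts in $\Omega$ at fixed $K$. For the third, write the bracket in orthonormal coordinates along and across $(k_0,m_0)$. Each of its terms contains a derivative across $(k_0,m_0)$, which gains $\eps^2$.
\end{proof}

\subsection{Outgoing waves}

For $k>0$ and $\om>\om_0$, the outgoing root of \eqref{disp} is
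\[
m^+(k,\om)=-k\,\frac{\om_0\cos\gamma+\om\sqrt{1-\om^2}}{\om^2-\om_0^2},
\]
where $\sqrt{1-\om^2}$ means $-i\sqrt{\om^2-1}$ if $\om>1$. The next lemma includes the threshold $j\om_0=1$.

\begin{Lem}\label{lem:out}
Let $G\in\cA^2$ consist of one harmonic $j\ge2$, and write $G=\int\tilde G\,e^{i(kx-\om t)}dk\,d\om$. The inviscid wave with stream function $\int\tilde G\,e^{i(kx+m^+y-\om t)}dk\,d\om$ belongs to $\cO$, and its traces $u_{|y=0}$, $\d_yb_{|y=0}$ belong to $\cA^2$.
\end{Lem}

\begin{proof}
We have $\|\tilde G\|_{L^2}\lesssim1$ and $\|\tilde G\|_{L^1}\lesssim\eps^2$. The components of the wave and their derivatives are obtained by inserting bounded factors in the integral. This gives the bound in $L^1_kL^\infty_y$.

For the $L^2$ bound, fix $k$. On $\{\om<1\}$ we take $m=m^+$ as a variable and apply Plancherel's theorem, using $0<d\om/dm=k\sqrt{1-\om^2}/(k^2+m^2)\le C$. On $\{\om>1\}$, the $L^2_y$ norm is at most $\int|\tilde G|(\Im m^+)^{-1/2}d\om\lesssim\|\tilde G(k,\cdot)\|_{L^2}$, since $1/\Im m^+$ is locally integrable.

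The traces are obtained from $G$ by multipliers that equal a constant plus $O(\eps)$ on its spectrum, because $m^+$ is H\"older continuous of order $1/2$. Such multipliers preserve $\cA^2$, since $1\le\varpi\le\eps^{-1/2}$.
\end{proof}

\section{Weakly nonlinear correctors}\label{sec:nl}

The goal of this section is the following statement.

\begin{Prop}\label{prop:app}
There are structured fields $\cW^1,\cW^2,\cW^3$, with harmonics $|j|\le4$, and a pressure $p_{\rm app}$ with the following property. For $0<\delta\le M\eps$, the remainder $R=\cL(\Wapp,p_{\rm app})+\delta Q(\Wapp,\Wapp)$ is modulated, and for all $t\in\R$
\[
\|R(t)-\cL(\cW^0,p^0)(t)\|\lesssim\eps^2\eta/\varpi(T_+).
\]
\end{Prop}

For structured $U,U'$ we set $Q_{BL}(U,U')=Q(U,U')-Q(U_O,U'_O)$. The normal velocity $w=-\d_x\int_0^yu$ of $U$ is both $O(\eps^2)$ and $O(y)$. Therefore
\begin{equation}\label{Qbl}
Q_{BL}(U,U')\in\cB^0+\cS^0,\qquad\|Q(U_O,U_O')\|\lesssim\eps^2\min\big(\|U_O\|_{H^1},\|U'_O\|_{H^1}\big).
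\end{equation}

\subsection{Non-resonant sources}

We denote the components of a source term by $F=(F^u,F^w,F^b)$. The three steps below follow the scheme of \cite[Section 3]{BDS}.

\begin{Lem}\label{lem:nonres}
Let $F=F_B+F_S$ be real, with $F_B\in\cB^0$, $F_S\in\cS^0$ and no harmonic $\pm1$. There are a structured field $U$ and a pressure $p$ such that
\[
\cL(U,p)=F+F'+F'',\qquad F'\in\cB^2+\cS^2,\qquad\|F''(t)\|\lesssim\eps^2/\varpi,
\]
where all terms have only the harmonics of $F$. Moreover:
\begin{itemize}
\item[\rm(a)] $i\om_0(1-j)[u_B+ib_B]_j=[F^u_B+iF^b_B]_j$;
\item[\rm(b)] $U_S\in\cS^1$ if $F^u_S,F^b_S\in\cS^1$ and ${u_B}_{|y=0}\in\cA^1$;
\item[\rm(c)] $\|F''(t)\|\lesssim\eps^4/\varpi$ if $\int_0^\infty[F^b]_0\,dy\in\cA^4$.
\end{itemize}
\end{Lem}

\begin{proof}
We treat each harmonic $j\ge0$ separately, and obtain the others by conjugation.

\step{Step 1: the two layers.}
Define $(u_B,b_B)\in\cB^0$ by the algebraic system
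\[
-ij\om_0u_B-\om_0b_B=F_B^u,\qquad -ij\om_0b_B+\om_0u_B=F^b_B ,
\]
whose determinant is $\om_0^2(1-j^2)\neq0$. This gives (a). Next, solve
\[
-ij\om_0u_S-\om_0b_S-\nu\d_y^2u_S=F_S^u,\qquad -ij\om_0b_S+\om_0u_S-\kappa\d_y^2b_S=F^b_S,
\]
with $u_S=-u_B$ and $\d_yb_S=-\d_yb_B$ at $y=0$. In the variable $Y=y/\eps^3$, this system has constant coefficients independent of $\eps$. A homogeneous solution $(u,b)e^{imY}$ with $m$ real satisfies $m^2(\nu_0|u|^2+\kappa_0|b|^2)=0$, and so vanishes because $j^2\ne1$. The characteristic polynomial is even and of degree four, so the decaying solutions form a space of dimension two. By the energy identity, such a solution is determined by $u(0)$ and $\d_Yb(0)$. The boundary value problem thus has a unique exponentially decaying solution. It lies in $\cS^0$. Since $\eps^3{\d_yb_B}_{|y=0}\in\cA^1$, it lies in $\cS^1$ under the assumptions of (b).

\step{Step 2: normal velocity and pressure.}
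Take the stream functions $-\int_y^\infty u_B$ and $-\int_y^\infty u_S$, and the pressure $-\int_y^\infty(F^w+(b_B+b_S)\cos\gamma)$. The normal velocity and the pressure belong to $\cB^2+\cS^3$. The other terms we have neglected involve $\d_t+ij\om_0$, or $\eps^6\Delta$ in the layer, or $\eps^6\d_x^2$ in the sublayer. All errors therefore lie in $\cB^2+\cS^2$.

\step{Step 3: the remaining traces.}
The stream function now equals $-G$ on the wall, where $G=\int_0^\infty(u_B+u_S)\,dy\in\cA^2$.

If $j\ge2$, we add the wave $U_O$ of Lemma \ref{lem:out}. Its viscous error is $O(\eps^6)=O(\eps^4/\varpi)$ in $L^2$. We remove its two other traces by a sublayer with stream function $-{u_O}_{|y=0}\,ye^{-y/\eps^3}$ and buoyancy $\eps^3{\d_yb_O}_{|y=0}\,e^{-y/\eps^3}$. This sublayer and its error belong to $\cS^2$.

If $j=0$, we add the mean flow $U_O$ with stream function $G\,\vartheta(\eps^2y)$ and zero buoyancy. When $G\in\cA^\alpha$, this field and its error are $O(\eps^\alpha/\varpi)$ in $L^2$. Integrating the two equations for $b$ in $y$, we find
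\[
\om_0G=\int_0^\infty[F^b]_0\,dy+\kappa\,{\d_yb_B}_{|y=0}.
\]
The last term belongs to $\cA^4$, which proves (c).
\end{proof}

\subsection{Interactions in the layer}

The next lemma shows that the sublayer does not contribute to the interactions at leading order.

\begin{Lem}\label{lem:bracket}
Let $U,U'$ be structured, with $U_S,U'_S\in\cS^1$. Let $z,z'\in\cB^0$ have traces in $\cA^1$, and assume that $u_B+ib_B-z$ and $u'_B+ib'_B-z'$ belong to $\cB^2$. Then $F=Q_{BL}(U,U')$ satisfies
\[
F^u+iF^b-\Big\{z',\int_0^y\Re z\Big\}\in\cB^2+\cS^2 .
\]
\end{Lem}

\begin{proof}
Let $Y=y/\eps^3$. Since $u_{|y=0}=0$ and $\d_yu=O(\eps^{-2})$, we have $u=O(\eps\la Y\ra)$ and $w=O(\eps^4\la Y\ra^2)$. Similarly $z'=O(\eps\la Y\ra)$. The same bounds hold for derivatives in $x$ and $Y$. It follows that $Q(U,U'_S)\in\cS^2$. The term $Q(U_B+U_S,U'_O)$ and the transport of $u_B'+ib'_B-z'$ belong to $\cB^2+\cS^2$.

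There remains $\{z',\int_0^yu\}$, where $u-\Re z-u_S\in\cB^2+\cO$. The contribution of $\cB^2+\cO$ lies in $\cB^2$. That of $u_S$ is $u_S\d_xz'-\d_yz'\int_0^y\d_xu_S$. Its first term is in $\cS^2$, and its second is in $\cB^2+\cS^2$ because $\int_0^yu_S\in\cA^4+\cS^4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:app}}

Let $\Phi=\int_0^yZ$. Both $Z$ and $\Phi$ consist of the harmonic $1$.

\step{Step 1: first order.}
Let $F=-Q_{BL}(\cW^0,\cW^0)$, which has harmonics $0,\pm2$. By Lemma \ref{lem:bracket}, $F^u+iF^b=-\{Z,\Re\Phi\}$ modulo $\cB^2+\cS^2$. By incompressibility,
\[
-\int_0^\infty F^b\,dy=\d_x\int_0^\infty(u^0b^0-u^0_{\rm inc}b^0_{\rm inc})\,dy+(w^0_{\rm inc}b^0_{\rm inc})_{|y=0}.
\]
The integral on the right is in $\cA^2$, and $\d_x$ gains $\eps^2$ on the harmonic $0$. So the condition of Lemma \ref{lem:nonres}(c) holds. We apply that lemma to $F$, and then once more to $-\eps^{-2}F'$. The first solution plus $\eps^2$ times the second is a structured field $\cW^1$ such that
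\begin{equation}\label{W1}
\|\cL(\cW^1,p^1)+Q_{BL}(\cW^0,\cW^0)\|\lesssim\eps^4/\varpi .
\end{equation}
We denote by $\WSH$ the harmonics $\pm2$ of its outer part. By Lemma \ref{lem:nonres}(a), $u^1_B+ib^1_B=z^1$ modulo $\cB^2$, where
\[
z^1=\frac1{2i\om_0}\big(\{Z,\Phi\}-\{Z,\bar\Phi\}\big).
\]
As $\Phi$ vanishes on the wall and $Z_{|y=0}\in\cA^1$, the trace of $z^1$ is in $\cA^2$. Hence $\cW^1_S\in\cS^1$.

\step{Step 2: second order.}
Let now $F=-Q_{BL}(\cW^0,\cW^1)-Q_{BL}(\cW^1,\cW^0)$, which has harmonics $\pm1,\pm3$. By Lemma \ref{lem:bracket}, $F^u+iF^b$ equals, modulo $\cB^2+\cS^2$,
\[
f=-\{z^1,\Re\Phi\}-\Big\{Z,\int_0^y\Re z^1\Big\}.
\]
The resonant part $[f]_1$ vanishes; this is the cancellation found in \cite{DY}. Indeed, the Jacobi identity gives
\[
\big[\{z^1,\Re\Phi\}\big]_1=\frac{\{\{Z,\Phi\},\bar\Phi\}-\{\{Z,\bar\Phi\},\Phi\}}{4i\om_0}=\frac{\{Z,\{\Phi,\bar\Phi\}\}}{4i\om_0}.
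\]
On the other hand, $[\Re z^1]_0=-\d_y\{\Phi,\bar\Phi\}/(4i\om_0)$, and $\{\Phi,\bar\Phi\}$ vanishes on the wall. So the two terms of $[f]_1$ are opposite.

The harmonics $\pm1$ of $(F^u,F^b)$ therefore add up to $(\Re[f]_{-1},\Im[f]_{-1})$ modulo $\cB^2+\cS^2$. Up to errors in that class, the first and third equations are solved by
\[
u=w=0,\qquad b=-\om_0^{-1}\Re[f]_{-1},
\]
and the second by a pressure chosen as in Lemma \ref{lem:nonres}. Each term of $\d_yf_{|y=0}$ contains a trace of $Z$ or $z^1$ without normal derivative, so $\d_yb_{|y=0}\in\cA^{-1}$. We restore the boundary condition by adding $\eps^3\d_yb_{|y=0}\,e^{-y/\eps^3}\in\cS^2$ to $b$. The harmonics $\pm3$ are handled by Lemma \ref{lem:nonres}. By \eqref{L2size}, we obtain a structured $\cW^2$ with $\|\cL(\cW^2,p^2)-F\|\lesssim\eps^2/\varpi$.

\step{Step 3: third order and remainder.}
The source $-\sum_{i+i'=2}Q_{BL}(\cW^i,\cW^{i'})$ has even harmonics only. Lemma \ref{lem:nonres} provides $\cW^3$, with an error $O(\eps^2/\varpi)$.

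We expand $R$ in powers of $\delta$ and use \eqref{Qbl}, \eqref{W1} and Lemma \ref{lem:W0}(b). The coefficient of $\delta$ is $O(\eps^4/\varpi(T_+))$ in $L^2$. That of $\delta^2$ is $O(\eps^2/\varpi(T_+))$, that of $\delta^3$ is $O(\eps^2)$, and the higher ones are $O(1/\varpi)$. Since $\delta\lesssim1/\varpi$ and $\delta^4\le M^2\eps^2\delta^2$, the proposition follows. \qed

\section{Accuracy of the approximation}\label{sec:stab}

\subsection{The prepared solution and its energy}

We work on $-\eps^{-2}\le t\le t_*$ and set
\[
\rho=\eps^{1/20},\qquad r_0=\rho\eps^{-2},\qquad N=\lceil\eps^{-10}\rceil,\qquad a(t)=\la T\ra^{-2}\ge\tfrac12\eps^{1/100}.
\]
The radius of analyticity is $r(t)=r_0\exp(-\int_{-1}^T\la T'\ra^{-2}dT')$. Thus $r'/r=-\eps^2a$ and $e^{-\pi}r_0\le r\le r_0$.

In the Appendix we construct a smooth function $\chi(t)$ such that
\begin{equation}\label{ramp}
\chi=0\ \text{ for }t\le-t_1,\qquad\chi=1\ \text{ for }t\ge0,\qquad|\chi^{(n)}|\le n!\,(2r_0)^{-n}\ \text{ for }0\le n\le N,
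\end{equation}
where $t_1\lesssim r_0|\log\eps|\ll\eps^{-2}$. Let $V$ be the admissible solution of
\begin{equation}\label{V}
\cL(V,q)=F:=-\chi R-\delta\big(Q(\Wapp,V)+Q(V,\Wapp)+Q(V,V)\big)
\end{equation}
that vanishes for $t\le-t_1$. Then $\cW=\Wapp+V$ solves \eqref{bous} with the force $(1-\chi)R$. It is therefore {\bf an exact solution for $t\ge0$}, and this is the solution of Theorem \ref{thm:main}.

The coefficients and the source in \eqref{V} are smooth, with all derivatives in $L^2$, and the source vanishes near the initial time. By the classical two-dimensional theory (see \cite[Chapter III]{Te} and the Appendix of \cite{BDS}), $V$ is global and all $\d_t^i\d_x^jV$ are continuous with values in $H^2$. We use this only to know that the quantities below are finite.

Let $\xi=(n,k)$ range over $\{0,\dots,N\}\times\R$; integration in $\xi$ includes the sum over $n$. For a field $U$ we put
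\[
U_\xi(t,y)=\frac{r(t)^n}{n!}\,\widehat{D^nU}(t,k,y).
\]
By Leibniz's formula, products become convolutions in $\xi$. In a convolution we always write $\xi_3=\xi_1+\xi_2$, and a subscript $i\in\{1,2,3\}$ means evaluation at $\xi_i$. We use the weight and the norm
\[
\mu(\xi)=\big(1+n+\rho|k|+r_0\operatorname{dist}(k,k_0\mathbb Z)\big)^3,\qquad |f|_\mu^2=\int\mu^2f^2\,d\xi .
\]
By subadditivity, $\mu_3\le\mu_1\mu_2$, $\ \mu_3\lesssim\mu_1+\mu_2$ and $|\mu_3-\mu_2|\le(\mu_1-1)\mu_2$. Integrating near each point $jk_0$, we get
\begin{equation}\label{muint}
\int\la k\ra^2\mu^{-2}d\xi\lesssim\rho^{-2}\sum_{n,j}r_0^{-1}(1+n+\rho|j|)^{-3}\lesssim\eps^2\rho^{-4}.
\end{equation}
Young's inequality then gives, for $f,\tilde f\ge0$,
\begin{equation}\label{conv}
\Big|\int\min(\la k_1\ra,\la k_2\ra)\,f_1\tilde f_2\,d\xi_1\Big|_\mu\lesssim\eps\rho^{-2}|f|_\mu|\tilde f|_\mu .
\end{equation}

For a field $U$ with normal velocity $w$, consider
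\[
\Theta_\xi=|U_\xi|+\min(y,1)|\d_yU_\xi|,\qquad\beta(\xi)=\|\Theta_\xi\|_\infty+\eps^{-1}\|\Theta_\xi\|+\eps^{-2}\|w_\xi\|_\infty .
\]
We keep the letters $\Theta,\beta$ for $U=\cW^0$, and write $\Theta',\beta'$ for $U=\cW':=\delta^{-1}(\Wapp-\cW^0)$.

\begin{Lem}\label{lem:coef}
For $-\eps^{-2}\le t\le t_*$,
\[
\int\mu\,(\beta+\|\Theta'_\xi\|_\infty)\lesssim a,\qquad\int\mu\beta'\lesssim1,\qquad\int(\mu-1)(\beta+\beta')\lesssim\rho,\qquad\big|\,\|(\chi R)_\xi\|\,\big|_\mu\lesssim\eps^2a\eta .
\]
\end{Lem}

\begin{proof}
The spectrum in $k$ of a modulated function has measure $O(\eps^2)$, so $\|\hat f\|_{L^1_kL^2_y}\lesssim\eps\|f\|$. For $f\in\cB^0+\cS^0$, the inequality $\sup_y|\hat f|\le\int|\d_y\hat f|\,dy$ gives $\|\hat f\|_{L^1_kL^\infty_y}\lesssim1/\varpi$. This applies also to $y\d_yf$, and to $\eps^{-2}$ times the normal velocity of a layer. With Lemma \ref{lem:W0}(b), we find that for $n=0$ and all $t\in\R$,
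\[\int(\beta+\|\Theta'_\xi\|_\infty)\,dk\lesssim1/\varpi(T_+),\qquad\int\beta'\,dk\lesssim1 .\]
By \eqref{bern}, the same bounds hold for every $n$ with an extra factor $(C\rho)^n$. On the spectrum, $\mu\lesssim(1+n)^3$, and $\mu-1\lesssim\rho$ if $n=0$. This proves the first three bounds.

In the same way, Proposition \ref{prop:app}, Lemma \ref{lem:W0}(c) and $\delta\ge\eps^M$ give $r^n\|D^nR\|\lesssim(C\rho)^n\eps^2a\eta$. We conclude by Leibniz's formula, since $r^n|\chi^{(n)}|/n!\le2^{-n}$.
\end{proof}

For the unknown $V$ we introduce the functions of $(t,\xi)$
\[
e=\|V_\xi\|,\qquad g=|k|e+\|\d_yV_\xi\|,\qquad h=\begin{cases}\|(DV)_\xi\|=\frac{n+1}r\,e(n+1,k),&n<N,\\ e,&n=N,\end{cases}
\]
and the energy and the dissipation
\[
E=|e|_\mu,\qquad\cD^2=\eps^2a\big(\eta^2+|\sqrt{n+1}\,e|_\mu^2\big)+\eps^6|g|_\mu^2 .
\]
Since $N\ge r_0$ and $\mu$ increases with $n$,
\begin{equation}\label{hbound}
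\Big|\frac h{\sqrt{n+1}}\Big|_\mu\,|\sqrt{n+1}\,e|_\mu\lesssim r_0^{-1}|\sqrt{n+1}\,e|_\mu^2\le(\rho a)^{-1}\cD^2 .
\end{equation}

We record some direct estimates. Write $V_\xi=(u,w,b)$. Since $w=-ik\int_0^yu$, we have $\|w/y\|\le2|k|e$ by Hardy's inequality. We also have $\|w\|_\infty\lesssim|k|^{1/2}e$ and $\|V_\xi\|_\infty\lesssim(eg)^{1/2}$. Hence
\begin{gather}
\|Q(\cW^0_1,V_2)\|\le\beta_1(|k_2|e_2+\eps^2g_2),\qquad\|Q(V_2,\cW^0_1)\|\lesssim\|\Theta_1\|_\infty\la k_2\ra e_2,\label{crude}\\
\|Q(V_1,V_2)\|\lesssim(e_1g_1)^{1/2}|k_2|e_2+|k_1|^{1/2}e_1g_2 .\label{crudenl}
\end{gather}
The bounds \eqref{crude} hold for $\cW'$ with $\beta'$ and $\Theta'$.

\subsection{The equation in the moving frame}

Fix $k_*=\max(1,5k_0,2/c_*)$, so that the spectrum of $\Wapp$ lies in $\{|k|\le k_*\}$. We set
\[
\sigma=\min\big(e,\ h+\|F_\xi\|+\eps^3g\big)\mathbf 1_{|k|\le2k_*},\qquad\tau=|k|^{1/2}e\,\mathbf 1_{|k|\ge k_*}.
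\]
We now write $\d_t=D-ic_*k$ in \eqref{V}, and regard $DV$ as a source term.

\begin{Lem}\label{lem:ell}
\leavevmode
\begin{itemize}
\item[\rm(a)] If $|k|\ge k_*$ and $n<N$, then $\tau^2\lesssim he+|\la F_\xi,V_\xi\ra|$.
\item[\rm(b)] If $|k|\le2k_*$, each of the functions $z_\pm=u\pm ib$ can be written as $z^\flat_\pm+z^\sharp_\pm$, with
\[
|k\mp k_0|\,\|z_\pm^\flat\|_{H^1}\lesssim e,\qquad|k\mp k_0|\,\|z_\pm^\sharp\|\lesssim\sigma .
\]
Moreover, $\|w\|_{H^1}\lesssim e$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Take the imaginary part of the scalar product of the equation with $V_\xi$. By \eqref{adm}, the pressure term vanishes and the viscous term is real. The buoyancy terms form a matrix of norm one. Thus $(c_*|k|-1)e^2\le he+|\la F_\xi,V_\xi\ra|$, and $c_*|k|\ge2$.

(b) The bound on $w$ follows from $\d_yw=-iku$. If $\sigma=e$ or $k=\pm k_0$, we take $z_\pm^\flat=0$. Otherwise $n<N$, and
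\[\phi=F_\xi-(DV)_\xi-k^2(\nu u,\nu w,\kappa b)\]
satisfies $\|\phi\|+\eps^3g\lesssim\sigma\le e$. Using $\om_0=c_*k_0$, the equations read
\begin{align*}
-ic_*(k\mp k_0)z_\pm&=-i(kq_\xi\pm w\cos\gamma)+\d_y^2(\nu u\pm i\kappa b)+\phi^u\pm i\phi^b,\\
\d_yq_\xi&=ic_*kw+b\cos\gamma-ik\nu\d_yu+\phi^w .
\end{align*}
The second line gives $\|\d_yq_\xi\|\lesssim e$. Let $Jf(y)$ be the mean of $f$ over $[y,y+\eps^3]$. The operator $J$ commutes with $\d_y$, and
\[\|Jf\|\le\|f\|,\qquad\|J\d_yf\|\le2\eps^{-3}\|f\|,\qquad\|f-Jf\|\le\eps^3\|\d_yf\|.\]
Define $z^\flat_\pm$ by $c_*(k\mp k_0)z^\flat_\pm=J(kq_\xi\pm w\cos\gamma)$. Its derivative has the required bound. Applying $J$ to the first line, we get $|k\mp k_0|\,\|Jz_\pm-z^\flat_\pm\|\lesssim\eps^3g+\|\phi\|$. As $\|z_\pm-Jz_\pm\|\lesssim\eps^3g$, the bound on $z^\sharp_\pm$ follows. The $L^2$ bound on $z^\flat_\pm=z_\pm-z^\sharp_\pm$ is then immediate.
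\end{proof}

Part (b) improves the direct estimates at bounded frequencies.

\begin{Lem}\label{lem:tri}
Assume $|k_2|,|k_3|\le2k_*$.
\begin{itemize}
\item[\rm(a)] If $U_1=(u_1,w_1,b_1)$ is $\cW^0_1$ or $V_1$, then
\[
|k_1|\,|\la Q(U_1,V_2),V_3\ra|\lesssim(\|u_1\|+\|w_1\|_\infty)e_2e_3+\sum_{\{i,j\}=\{2,3\}}(\|u_1\|_\infty e_i+\|w_1\|_\infty g_i)\,\sigma_j .
\]
\item[\rm(b)] $|\la Q(V_2,\cW^0_1),V_3\ra|\lesssim\beta_1(\eps e_2e_3+\sigma_2e_3+e_2\sigma_3)$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) The scalar product is a combination of three integrals, in which $z$ stands for $z_+$, $z_-$ or $w$:
\[
\int_0^\infty(ik_2u_1z_2+w_1\d_yz_2)\bar z_3\,dy=\int_0^\infty z_2(ik_3u_1\bar z_3-w_1\d_y\bar z_3)\,dy .
\]
For each sign, one of $k_2,k_3$ is at distance at least $|k_1|/2$ from $\pm k_0$. We decompose the corresponding factor by Lemma \ref{lem:ell}(b). For the piece $z^\flat$, we choose the form in which $\d_y$ falls on $z^\flat$, and use $H^1\subset L^\infty$. For the piece $z^\sharp$, we choose the other form. The component $w$ is treated like $z^\flat$.

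(b) Here $k_1=\pm k_0+O(\eps^2)$. So one of $k_2,k_3$, say $k_i$, is at distance at least $k_0/4$ from both $k_0$ and $-k_0$. Then $V_i=V^\flat+V^\sharp$, with $\|V^\flat\|_\infty\lesssim e_i$ and $\|V^\sharp\|\lesssim\sigma_i$. We have
\[
|\la Q(V_2,\cW^0_1),V_3\ra|\lesssim\int_0^\infty\Theta_1\Big(|V_2|+\frac1y\int_0^y|V_2|\Big)|V_3|\,dy ,
\]
and the averaging operator is bounded on $L^2$ and on $L^\infty$. We use $\|\Theta_1\|\le\eps\beta_1$ for $V^\flat$, and $\|\Theta_1\|_\infty\le\beta_1$ for $V^\sharp$.
\end{proof}

\subsection{The stability inequality}

\begin{Prop}\label{prop:stab}
At any time $t\in[-t_1,t_*]$ such that $E\le\eps^2/\rho$,
\begin{equation}\label{gron}
\frac d{dt}E^2+c\,\cD^2\le C\eps^2a\,(E^2+\eta^2).
\end{equation}
\end{Prop}

\begin{proof}
We use the two quantities
\[
\cJ=\eps(E+\eta)+\eps^3|g|_\mu\lesssim a^{-1/2}\cD,\qquad\cH=(\rho a)^{-1/2}\cD+|\tau|_\mu ,
\]
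and we recall that $\delta\lesssim\eps$.

\step{Step 1: bounded frequencies.}
If $|k_3|\le2k_*$, then $\la k_1\ra$ and $\la k_2\ra$ are comparable. Lemma \ref{lem:coef} and \eqref{conv}, \eqref{crude}, \eqref{crudenl} give
\[
\big|\,\|F_\xi\|\mathbf 1_{|k|\le2k_*}\big|_\mu\lesssim\eps^2\eta+\delta(E+\eps^2|g|_\mu)+\delta\eps\rho^{-2}E(E+|g|_\mu)\lesssim\cJ .
\]
By \eqref{hbound} and $\min(e,h)^2\le eh$, we deduce that
\begin{equation}\label{sigma}
\sigma\le\min(e,h)+\sigma'\quad\text{with }|\sigma'|_\mu\lesssim\cJ,\qquad\text{and hence}\qquad|\sigma|_\mu\lesssim\cH .
\end{equation}
Thus $\eps E$, $\eps^3|g|_\mu$, $|\sigma|_\mu$ and $|\tau|_\mu$ are all $O(\cH)$.

\step{Step 2: the nonlinear term.}
Let $I=|\la Q(V_1,V_2),V_3\ra|$. We claim that
\begin{equation}\label{nl}
\delta\iint\mu_3^2\,I\,d\xi_1d\xi_2\lesssim\eps^{1/3}\rho^{-3}\cH^2 .
\end{equation}
By \eqref{conv} and $E\le\eps^2/\rho$, it suffices to bound $I$ by a sum of terms $f_1f'_2f''_3$ whose \emph{size} $|f|_\mu|f'|_\mu|f''|_\mu$ is $O(\eps^{-11/3}E\cH^2)$.

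Assume first that $\max(|k_1|,|k_3|)\ge k_*$. The second term of \eqref{crudenl} contributes at most $\tau_1g_2e_3+e_1g_2\tau_3$. If $|k_2|\le k_*$, the first term contributes $(e_1g_1)^{1/2}e_2e_3$. If $|k_2|\ge k_*$, then $|k_2|e_2\lesssim(g_2\tau_2)^{1/2}\max(|k_1|,|k_3|)^{1/4}$, and the first term contributes
\begin{equation}\label{interp}
(\tau_1g_1)^{1/2}(g_2\tau_2)^{1/2}e_3+(e_1g_1)^{1/2}(g_2\tau_2)^{1/2}(\tau_3e_3)^{1/2}.
\end{equation}
All these terms have size $O(\eps^{-3}E\cH^2)$.

Assume next that $|k_1|,|k_3|\le k_*$, so that $|k_2|\le2k_*$. If $|k_1|\le\eps^{2/3}$, then \eqref{crudenl} gives
\[I\lesssim(e_1g_1)^{1/2}e_2e_3+\eps^{1/3}e_1g_2e_3,\]
of size $O(\eps^{1/3-4}E\cH^2)$. If $|k_1|\ge\eps^{2/3}$, then Lemma \ref{lem:tri}(a) gives
\[
I\lesssim\eps^{-2/3}\Big(e_1e_2e_3+\sum_{\{i,j\}=\{2,3\}}\big((e_1g_1)^{1/2}e_i+e_1g_i\big)\sigma_j\Big),
\]
of size $O(\eps^{-2/3-3}E\cH^2)$. This proves \eqref{nl}.

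\step{Step 3: high frequencies.}
For $n=N$ we use $\tau^2\le eg$. The contribution to $|\tau|_\mu^2$ is at most $N^{-1/2}\eps^{-4}a^{-1/2}\cD^2\le\cD^2$. For $n<N$ we use Lemma \ref{lem:ell}(a). The term $he$ is bounded by \eqref{hbound}, and the nonlinear part of $F$ by \eqref{nl}. For the part of $F$ that is linear in $V$ we use \eqref{crude}, noting that $\la k_2\ra e_2e_3\lesssim(e_2+\tau_2)\tau_3$ when $|k_1|\le k_*\le|k_3|$. With Lemma \ref{lem:coef}, we obtain
\[
|\tau|^2_\mu\lesssim(\rho a)^{-1}\cD^2+(\cJ+\delta|\tau|_\mu)|\tau|_\mu+\eps^{1/3}\rho^{-3}\cH^2 .
\]
Hence $\cH\lesssim(\rho a)^{-1/2}\cD$. By our choice of $\rho$ and $t_*$, it follows that
\begin{equation}\label{small}
\rho\cJ\cH+\eps^{1/3}\rho^{-3}\cH^2\lesssim(\rho^{1/2}+\eps^{1/3}\rho^{-4})\,a^{-1}\cD^2=o(1)\,\cD^2 .
\end{equation}

\step{Step 4: the energy identity.}
Take the real part of the scalar product of the equation with $V_\xi$. The derivative of $r^n$ produces a damping term:
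\[
\tfrac12\d_te^2+n\eps^2a\,e^2+c\,\eps^6g^2\le\Re\la F_\xi,V_\xi\ra .
\]
We integrate against $\mu^2$. By Lemma \ref{lem:coef}, \eqref{nl} and \eqref{small},
\[
\frac12\frac d{dt}E^2+c\,\cD^2\le C\eps^2a(E^2+\eta^2)+o(1)\cD^2+\delta|I_{\rm tr}|+\delta|I_{\rm st}|,
\]
where the transport and stretching terms are
\[
I_{\rm tr}=\Re\iint\mu_3^2\la Q((\Wapp)_1,V_2),V_3\ra,\qquad I_{\rm st}=\Re\iint\mu_3^2\la Q(V_2,(\Wapp)_1),V_3\ra .
\]
In both integrals, either $|k_2|,|k_3|\ge k_*$ (the high region), or $|k_2|,|k_3|\le2k_*$ (the low region).

\step{Step 5: the transport term.}
If we replace $\mu_3^2$ by $\mu_2\mu_3\mathbf 1_{n_1=0}$ in $I_{\rm tr}$, the integral vanishes, because $\Wapp$ is real and admissible. The difference between the two kernels is at most $2(\mu_1-1)\mu_2\mu_3$. By Lemma \ref{lem:coef}, Young's inequality therefore gains a factor $\rho$.

In the high region, \eqref{crude} bounds the scalar product by $C(\beta_1+\beta'_1)(\tau_2+\eps^2g_2)\tau_3$. In the low region, it bounds the contribution of $\delta\cW'$ by $C\delta\beta'_1(e_2+\eps^2g_2)e_3$. For the contribution of $\cW^0$ in the low region we have $|k_1|\ge k_0/2$, and Lemma \ref{lem:tri}(a) gives the bound
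\[
C\beta_1\big(\eps e_2e_3+(e_2+\eps^2g_2)\sigma_3+(e_3+\eps^2g_3)\sigma_2\big).
\]
Altogether, $\delta|I_{\rm tr}|\lesssim\rho(\cJ\cH+\eps\cH^2)=o(1)\cD^2$.

\step{Step 6: the stretching term.}
We use $\mu_3^2\le\mu_1\mu_2\mu_3$. By \eqref{crude}, the high region contributes $O(\delta|\tau|_\mu^2)=o(1)\cD^2$ to $\delta|I_{\rm st}|$. In the low region, $\delta\cW'$ contributes $O(\delta^2aE^2)$.

For $\cW^0$ in the low region we apply Lemma \ref{lem:tri}(b). The terms with $n_1\ge1$ gain a factor $\rho$, since $\mu_1\le2(\mu_1-1)$, and contribute $O(\rho\cJ\cH)$. If $n_1=0$, then $n_2=n_3$, so we may move a factor $\sqrt{n+1}$ from one function to the other. By \eqref{sigma} and \eqref{hbound}, these terms contribute at most
\[
C\delta a\big(\eps E^2+E\cJ+(\rho a)^{-1}\cD^2\big)\lesssim\eps^2aE^2+\eps a^{1/2}E\,\cD+\eps\rho^{-1}\cD^2 .
\]
We absorb $\cD$ in the middle term by Young's inequality, and \eqref{gron} follows.
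\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)}]
We have $E(-t_1)=0$, $\int\eps^2a\,dt\le\pi$ and $\eta\lesssim\eps^2\ll\eps^2/\rho$. Gronwall's lemma and a continuity argument give
\begin{equation}\label{final}
\sup_{t\le t_*}E^2+\int_{-t_1}^{t_*}\cD^2\,dt\lesssim\eta^2,\qquad E(0)^2\lesssim\eps^2t_1\eta^2\lesssim\rho|\log\eps|\,\eta^2 .
\end{equation}
Since $\|V\|\lesssim E$, this proves the $L^2$ estimate and the bound on the datum.

Let $g_0(k)=\|\d_y\hat V(k)\|$, regarded as a function supported in $\{n=0\}$. We have
\[\d_tg_0^2=2\Re\la\d_y\widehat{DV},\d_y\hat V\ra\le2r^{-1}g(1,k)\,g(0,k).\]
By \eqref{final}, $|g_0|_\mu^2\lesssim r_0^{-1}\eps^{-6}\eta^2$ for $t\le t_*$. Then \eqref{muint} gives
\[
\|V\|_{L^\infty}\lesssim\int(eg_0)^{1/2}\,dk\lesssim\eps\rho^{-2}(E|g_0|_\mu)^{1/2}\lesssim\rho^{-9/4}\eta\le\eps^{-1/8}\eta .\qedhere
\]
\end{proof}

\subsection{Unprepared data}

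We prove Theorem \ref{thm:small} on $[0,t_*]$. Now $V=\cW-\Wapp$ solves \eqref{V} with $\chi=1$ and $V(0)=V^{\rm in}$. Its tangential derivatives belong to the energy space, because those of the datum are in $L^2$. We keep only $n=0$, and replace $\mu$ by
\[
\mu(t,k)=\exp\big((2-\arctan T)\min(|k|,\eps^{-4})\big)\,\big(1+|k|+\eps^{-2}\operatorname{dist}(k,k_0\mathbb Z)\big)^3 .
\]
This weight is submultiplicative and satisfies \eqref{conv} with $\rho=1$. It is bounded on the spectra of $\Wapp$, $R$ and $V^{\rm in}$. We set
\[E=|e|_\mu,\qquad\tau=\la k\ra^{1/2}e,\qquad\cD^2=\eps^2a|\tau|_\mu^2+\eps^6|g|_\mu^2.\]
In the energy identity, the decay of $\mu$ produces the damping $\eps^2a\min(|k|,\eps^{-4})e^2$. For $|k|\ge\eps^{-4}$ we have $\eps^2|k|e^2\le\eps^6g^2$. So damping and viscosity control $\cD^2$ up to $C\eps^2aE^2$.

By \eqref{crude} and Lemma \ref{lem:coef}, the terms that are linear in $V$ contribute at most
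\[C\delta a\big(|\tau|_\mu^2+\eps^2|g|_\mu E\big)\lesssim\delta\eps^{-2}\cD^2.\]
With the present $\tau$, the quantity $I$ is bounded at all frequencies by a multiple of $\tau_1g_2e_3$ plus \eqref{interp}. The nonlinear term thus contributes at most $C\delta\eps E|g|_\mu|\tau|_\mu\lesssim\delta\eps^{-3}a^{-1/2}E\,\cD^2$.

Both contributions are absorbed if $\delta\le c\eps^2$ with $c$ small and $E\le\eps^{3/2}$. So \eqref{gron} holds under these conditions. The continuity argument gives $\|V(t)\|\lesssim\eta+\|V^{\rm in}\|$ for $t\le t_*$.

\subsection{After the reflection}

It remains to prove (b) and (c) in both theorems. For $t\le t_*$ they follow from (a), since $\eps^6t_*\le\eps^2$. Let $t\ge t_*$. Set $\eta'=\eta$ for Theorem \ref{thm:main} and $\eta'=\eta+\|V^{\rm in}\|$ for Theorem \ref{thm:small}. We call \emph{negligible} a term that is $O(T^{-l})$ for every $l$. On $t\ge t_*$, such a term and its integral in time are $O(\eps^\infty)$.

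By Lemma \ref{lem:W0}, $\|\cW^0(t)\|$ is negligible. The energy inequality gives $\|\cW(t)\|\le\|\cW(t_*)\|\lesssim\delta+\eta'$, which proves (b).

Let $\gamma\ne\pi/6$. Then $m^+$ is smooth near $(2k_0,2\om_0)$, and so are all the multipliers used in the construction of $\cW^1$. The layers and the functions $G$ of that construction therefore keep their bounds when $\varpi$ is replaced by $(\la T\ra+\la X\ra)^l$. It follows that $\|\cW^1-\WSH\|$ is negligible. Moreover, $\WSH$ is a packet of the form \eqref{inc}, centered at $(2k_0,2\om_0)$, with $m^+$ in place of $m^-$ and an amplitude bounded in $C_0^\infty$.

\medskip\noindent$\bullet$ If $\gamma>\pi/6$, then $\Im m^+\ge c>0$, and $\|\WSH\|$ is negligible by integration by parts in $\Omega$. Thus $\|\cW(t)\|\le\|\cW(t_*)\|\lesssim\eta'$, which proves (c) with $\mathsf d=0$.

\medskip\noindent$\bullet$ If $\gamma<\pi/6$, we take $(k,m)$ as integration variables. Then $\WSH=(u,w,b)$ is an inviscid wave on the whole plane, with spectrum within $O(\eps^2)$ of $\pm\mathbf p$, where $\mathbf p=(2k_0,m^+(2k_0,2\om_0))$. It moves away from the wall, so its Sobolev norms on $\{0\le y\le2\}$ are negligible. The Hessian of $\om(k,m)$ at $\mathbf p$ has determinant $-(1-4\om_0^2)|\mathbf p|^{-4}\ne0$. By stationary phase, the wave, its stream function and their first derivatives are $O(\eps^2\la\eps^4t\ra^{-1})$ in $L^\infty$.

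Let $\mathsf d=\frac12(\nu_0+\kappa_0)|\mathbf p|^2$, $\mathsf d'=\frac12(\nu_0-\kappa_0)|\mathbf p|^2$ and $\cW^*=(u,w,-b)$. The viscous terms of $\cL$, applied to $\WSH$, give $\eps^6(\mathsf d\WSH+\mathsf d'\cW^*)+O(\eps^8)$ in $L^2$. The field $\cW^*$ solves the time-reversed inviscid equations, so the inviscid part of $\cL$ maps $\d_t^{-1}\cW^*$ to $2\cW^*$ up to a pressure. We therefore set
\[
U=e^{-\mathsf d\eps^6t}\Big(\WSH-\tfrac12\eps^6\mathsf d'\,\d_t^{-1}\cW^*\Big).
\]
We make $U$ admissible by multiplying its stream function, buoyancy and pressure by $1-\vartheta(y)$. Up to negligible terms,
\[
\|\cL(U,p)\|\lesssim\eps^8e^{-\mathsf d\eps^6t},\qquad\eps^2\|\nabla U\|_{L^\infty}+\|Q(U,U)\|\lesssim\zeta(t):=\eps^4\la\eps^4t\ra^{-1}e^{-\mathsf d\eps^6t}.
\]
For $Q(U,U)$ we used, as in Lemma \ref{lem:W0}, that a derivative across $\mathbf p$ gains $\eps^2$ in $L^2$. The usual energy estimate for $\cW-\delta U$ now gives, again up to negligible terms,
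\[
\frac d{dt}\|\cW-\delta U\|\lesssim\delta^2\eps^{-2}\zeta\,\|\cW-\delta U\|+\delta\eps^8e^{-\mathsf d\eps^6t}+\delta^3\zeta .
\]
We have $\int_0^t\zeta\lesssim1+\log\min(1+\eps^4t,\eps^{-2})$. The integral of the source terms is thus $O(\delta\eps^2+\delta^3|\log\eps|)=O(\eta)$. Since $\|(\cW-\delta U)(t_*)\|\lesssim\eta'$, Gronwall's lemma yields $\|(\cW-\delta U)(t)\|\lesssim\eta'\,\Gamma(t)$. This is (c). As $\Gamma$ is bounded when $\delta\le c\eps^2$, both theorems are proved. \qed

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove two classical facts used in Section \ref{sec:stab}.

\medskip\noindent$\bullet$ {\bf Bernstein's inequality in the moving frame.} Let $f$ be modulated, and let $\mathsf N$ be a seminorm on functions of $(x,y)$ that is invariant under translations in $x$. Then, for all $n$ and $l$,
\begin{equation}\label{bern}
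\mathsf N(D^nf(t))\le C_l\,(C\eps^2)^n\int_\R\la S\ra^{-l}\,\mathsf N\big(f(t-\eps^{-2}S)\big)\,dS .
\end{equation}
Indeed, $|\om-c_*k|\le C\eps^2$ on the spectrum of $f$. Let $\varphi$ be a function whose Fourier transform is in $C_0^\infty$ and equals $1$ on $[-C,C]$. Then
\[
D^nf(t,x,y)=\eps^{2n}\int\varphi^{(n)}(S)\,f(t-\eps^{-2}S,\ x-c_*\eps^{-2}S,\ y)\,dS,
\]
and $|\varphi^{(n)}(S)|\le C_lC^n\la S\ra^{-l}$.

\medskip\noindent$\bullet$ {\bf The function $\chi$.} We follow the construction of \cite[Theorem 1.3.5]{Ho}. Start from a smooth nondecreasing function that goes from $0$ to $1$ on an interval of length one. Convolve it with the uniform probability densities on intervals of lengths $4r_0/j$, for $1\le j\le N$. The derivative of the $j$th density is a measure of total variation $j/(2r_0)$. Placing one derivative on each of the first $n$ densities gives the bound in \eqref{ramp}. The transition takes place on an interval of length at most $1+4r_0(1+\log N)$, which we translate so that it ends at $t=0$.

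\end{document}
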